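\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newtheorem{defin}[mydef]{Definition}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{prop}[mydef]{Proposition}
\newtheorem{example}[mydef]{Example}
\newtheorem{remark}[mydef]{Remark}

\newcommand{\Hilb}{\mathbf{Hilb}}
\newcommand{\Hilbm}{\mathbf{Hilb}_m}
\newcommand{\Hilbr}{\mathbf{Hilb}_r}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\khdual}{\mathbf{KH}^{op}}
\newcommand{\CAlg}{\mathbf{CC}^{\ast}\mathbf{Alg}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ck}{\mathcal{K}}

\title[Hilbert spaces are not finitely concrete]{Two reflections show that Hilbert spaces are not finitely concrete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of a theorem of Lieberman, Rosick\'y and Vasey: a set-valued functor on Hilbert spaces and injective linear contractions cannot both be faithful and preserve directed colimits. The proof uses one vector of $\ell^2$ and two reflections. It applies equally to linear isometries, and leads to a short proof of a stronger theorem of Chen and Trindade. We also show that, for injective contractions, directed colimits must be understood to include completed unions, since the statement is otherwise false.
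\end{abstract}

\maketitle

\section{Introduction}

We give an elementary proof that Hilbert spaces are not \emph{finitely concrete}. The result is due to Lieberman, Rosick\'y and Vasey \cite[Theorem 18]{LRV}. It says that a functor $U:\Hilbm\to\Set$ which preserves directed colimits cannot be faithful, where $\Hilbm$ is the category of Hilbert spaces and injective linear contractions. Its interest is model-theoretic. The underlying set functor of an abstract elementary class is faithful and preserves directed colimits, so a theorem of this kind excludes such a presentation in every signature at once. This method goes back to Henry \cite{Hen}.

One point in the statement needs care. In \cite{LRV}, the colimit of a directed system of Hilbert spaces is taken to be the completion of its union, and we adopt that meaning. It cannot be replaced by the universal property inside $\Hilbm$: under that literal reading the theorem is false, the ordinary forgetful functor being a counterexample (Proposition~\ref{literal}). The distinction does not arise for the category $\Hilb$ of all linear contractions, or for the category $\Hilbr$ of linear isometries. Our proof covers all three categories.

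The original argument assigns a least finite-dimensional \emph{support} to each element of $UA$. This requires showing that supports are closed under intersection \cite[Lemma 14]{LRV}. A contradiction is then reached by counting the lines in a space whose dimension is a large cardinal of countable cofinality, with a uniformization theorem for accessible functors bounding the size of $UA$. Chen and Trindade \cite{CT} extended the result to $\Hilbr$, and showed that $U$ is essentially constant on infinite-dimensional spaces. They dispense with uniformization, but retain the supports, the intersection lemma and the cardinal count.

The proof below needs none of these. We choose a unit vector $v\in\ell^2$ whose $n$th coordinate, for $n\geq1$, is $\sin(\pi/2^{n+1})$. An element of $U\ell^2$ that comes from the line through $v$ is fixed by the reflection in that line. It also comes from some $\C^n$, so it is fixed by a change of sign in the $n$th coordinate. The product of the two reflections turns $v$ through the angle $\pi/2^n$, and it follows that $U$ cannot distinguish $v$ from $-v$.

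The closest earlier argument is Abbadini's \cite{Abb}, which concerns the dual $\khdual$ of the category of compact Hausdorff spaces. He also works with one fixed chain, and obtains two invariance properties of a single element: one from a finite stage, and one from the map $x\mapsto\sum_k2^{-k}x_k$ on the Hilbert cube. He then combines them along an explicit zigzag. Our proof has the same outline, with the powers of one rotation in place of the zigzag. His theorem does not treat Hilbert spaces, whereas the result for $\khdual$ follows from the one for $\Hilbr$ (Corollary~\ref{cstar}). The device of alternating between maps that agree on one or the other of two subspaces already underlies the intersection lemmas of \cite{LRV} and \cite{CT}, which in turn follow \cite{Hen}.

Section~\ref{secfc} fixes the definitions. Section~\ref{sechilb} proves the main theorem, using no earlier result, and then recovers the theorem of Chen and Trindade. Section~\ref{secrest} treats the other categories.

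\section{Finite concreteness}\label{secfc}

Hilbert spaces are complex, although the arguments on Hilbert spaces work equally over the reals. The categories $\Hilbr\subseteq\Hilbm\subseteq\Hilb$ all have the same objects. Isometries need not be surjective.

\begin{defin}[{\cite[Definition 1]{LRV}}]
A category is \emph{finitely concrete} if some faithful functor from it to $\Set$ preserves directed colimits.
\end{defin}

Suppose that $(A_i)$ is a directed family of closed subspaces of a Hilbert space $A$, with dense union. We call $A$ the \emph{completed union} of the $A_i$. A compatible family of contractions (or isometries) on the $A_i$ extends uniquely, by continuity, to a contraction (or isometry) on $A$. Thus the inclusions $A_i\to A$ form a colimit cocone both in $\Hilb$ and in $\Hilbr$.

\begin{defin}\label{convention}
For a functor $U:\Hilbm\to\Set$, \emph{preserving directed colimits} refers to colimits computed in $\Hilb$. That is, if a cocone over a directed diagram lies in $\Hilbm$ and is a colimit in $\Hilb$, then $U$ sends it to a colimit in $\Set$.
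\end{defin}

This agrees with the usage of \cite{LRV}. The introduction there describes directed colimits as completions of unions, and gives this as the reason why the forgetful functor fails to preserve them; see also \cite[Example 21(2)]{LRV}. Chen and Trindade noticed that $\Hilbm$ lacks some directed colimits, so that in particular it is not equivalent to an abstract elementary class. They state that the theorem holds for the directed colimits that do exist in $\Hilbm$ \cite[\S1 and \S4.A]{CT}. The next proposition shows that this is not so. It serves only to explain Definition~\ref{convention}, and is not used later.

\begin{prop}\label{literal}
The forgetful functor $\Hilbm\to\Set$ preserves every directed colimit that exists in $\Hilbm$.
\end{prop}

\begin{proof}
Let $(u_i:A_i\to A)$ be such a colimit, and let $D$ be the linear subspace $\bigcup_i u_i[A_i]$. As the $u_i$ are injective, it suffices to show that $D=A$. The unitary that is $1$ on $\overline D$ and $-1$ on $D^\perp$ agrees with the identity on $D$, so it equals the identity by the universal property. Hence $D$ is dense.

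Suppose that $a\in A\setminus D$, and let $p:A\to A$ be the orthogonal projection onto $a^\perp$. Its kernel $\C a$ meets $D$ only in $0$, so the maps $pu_i$ form a cocone in $\Hilbm$. The induced injective contraction $A\to A$ agrees with $p$ on $D$, hence everywhere. But $p$ is not injective.
\end{proof}

In particular, $\ell^2(\lambda)$, for infinite $\lambda$, is not the colimit in $\Hilbm$ of its finite-dimensional coordinate subspaces, as the counting argument of \cite{CT} would require. The results of \cite{CT} on $\Hilbr$ and $\Hilb$ are unaffected.

\section{Hilbert spaces}\label{sechilb}

Let $e_0,e_1,\dots$ be the standard basis of $\ell^2$. For $n\geq1$, let $i_n:\C^n\to\ell^2$ be the inclusion of the span of $e_0,\dots,e_{n-1}$. Since $\ell^2$ is the completed union of the $\C^n$, a functor $U$ that preserves directed colimits has the following property, which is all that the main theorem needs:
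\begin{equation}\tag{$\ast$}\label{star}
\text{each element of $U\ell^2$ lies in the image of $Ui_n$ for some $n\geq1$.}
\end{equation}
We identify a unit vector $v\in\ell^2$ with the isometry $\C\to\ell^2$ sending $1$ to $v$.

\begin{thm}\label{main}
Let $U$ be a functor from $\Hilbr$, $\Hilbm$ or $\Hilb$ to $\Set$. If $U$ preserves directed colimits, or merely satisfies \eqref{star}, then $U$ is not faithful.
\end{thm}

\begin{proof}
Put $\theta_n=\pi/2^{n+1}$. Since $\sum_{n\geq1}\sin^2\theta_n\leq\sum_{n\geq1}\theta_n^2=\pi^2/12<1$, we can choose $v_0$ so that
\[
v=(v_0,\ \sin\theta_1,\ \sin\theta_2,\ \dots)
\]
is a unit vector. We show that $Uv=U(-v)$.

Let $x\in U\C$ and $y=Uv(x)$. By \eqref{star}, $y=Ui_n(z)$ for some $n\geq1$ and $z\in U\C^n$. Consider the two unitary reflections of $\ell^2$ given by
\[
r(a)=a-2\langle a,e_n\rangle e_n,\qquad s(a)=2\langle a,v\rangle v-a.
\]
Since $ri_n=i_n$, the map $Ur$ fixes $y$. Since $sv=v$, so does $Us$.

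Write $v=(\cos\theta_n)u+(\sin\theta_n)e_n$, where $u$ is a unit vector orthogonal to $e_n$. On the real plane spanned by $u$ and $e_n$, the maps $r$ and $s$ are the reflections in the lines through $u$ and $v$, respectively. These lines meet at the angle $\theta_n$, so $sr$ rotates the plane through $2\theta_n=\pi/2^n$. Hence $(sr)^{2^n}v=-v$, and
\[
U(-v)(x)=(Us\circ Ur)^{2^n}(y)=y=Uv(x).\qedhere
\]
\end{proof}

This completes the proof of the main result. The same rotation gives the stronger theorem of \cite{CT}, if we stop halfway.

\begin{remark}\label{half}
In the proof above, the unit vector $w=(sr)^{2^{n-1}}v$, which may depend on $x$, is orthogonal to $v$ and satisfies $Uw(x)=Uv(x)$.
\end{remark}

\begin{cor}[{\cite[Theorem 3.11]{CT}, for $\Hilbr$}]\label{constant}
Let $U$ be a functor from $\Hilbr$ or $\Hilbm$ to $\Set$ that preserves directed colimits. Then the restriction of $U$ to infinite-dimensional spaces is naturally isomorphic to a constant functor.
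\end{cor}

\begin{proof}
We first show that $Uf=Ug$ for all morphisms $f,g:A\to B$ with $B$ infinite-dimensional. Every element of $UA$ comes from a finite-dimensional subspace, so we may assume that $A$ is finite-dimensional. There is then an isometry $A\to B$ whose range is orthogonal to the ranges of both $f$ and $g$. Comparing each of $f$ and $g$ with it, we may assume that $f$ and $g$ have orthogonal ranges.

Let $x\in UA$, and identify $A$ with $A\otimes\C$. As $A\otimes\ell^2$ is the completed union of the spaces $A\otimes\C^n$, the functor $U(A\otimes-):\Hilbr\to\Set$ satisfies \eqref{star}. Remark~\ref{half} gives orthogonal unit vectors $v,w\in\ell^2$ such that
\[
U(1\otimes v)(x)=U(1\otimes w)(x).
\]
Define a morphism $k:A\otimes\ell^2\to B$ by $k(a\otimes v)=f(a)$ and $k(a\otimes w)=g(a)$, and by letting $k$ map the separable space $A\otimes\{v,w\}^\perp$ isometrically into the infinite-dimensional space $(f[A]+g[A])^\perp$. Applying $Uk$ to the displayed equation yields $Uf(x)=Ug(x)$.

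We finish as in \cite{CT}. For infinite-dimensional $B$, put $\varphi_B=Uf$, where $f:\ell^2\to B$ is an isometry. By what we have shown, $\varphi_B$ is independent of $f$ and natural in $B$. Moreover, an isometry between separable infinite-dimensional spaces is parallel to a unitary, so $U$ sends it to a bijection. Now $B$ is the directed union of its separable closed subspaces containing $f[\ell^2]$. Thus $UB$ is the colimit of a directed system of bijections, and $\varphi_B$ is a bijection.
\end{proof}

\section{$C^\ast$-algebras and other examples}\label{secrest}

The applications in \cite[\S4]{LRV} now require checking only one colimit.

\begin{prop}\label{transfer}
Suppose that a faithful functor $F:\Hilbr\to\ck$ sends the cocone $(i_n:\C^n\to\ell^2)_{n\geq1}$ to a colimit cocone. Then $\ck$ is not finitely concrete.
\end{prop}

\begin{proof}
If $U:\ck\to\Set$ were faithful and preserved directed colimits, then $UF$ would be faithful and satisfy \eqref{star}, contrary to Theorem~\ref{main}.
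\end{proof}

\begin{example}
Let $\ck$ be the category of Banach spaces with linear contractions or with linear isometries, or the category of complete metric spaces with contractions or with isometries. In each case, compatible morphisms on the $\C^n$ extend uniquely to $\ell^2$, so Proposition~\ref{transfer} applies to the forgetful functor $\Hilbr\to\ck$. For injective contractions the same argument applies, with colimits understood as in Definition~\ref{convention}.
\end{example}

Let $\CAlg$ denote the category of commutative unital $C^\ast$-algebras and unital $\ast$-homomorphisms.

\begin{cor}[{\cite[Theorem 22 and Corollary 24]{LRV}}]\label{cstar}
Neither $\khdual$ nor $\CAlg$ is finitely concrete. In particular, neither is equivalent to an abstract elementary class.
\end{cor}

\begin{proof}
The two categories are equivalent by Gelfand duality, so we consider $\khdual$. Let $FA$ be the closed unit ball of $A$ with the weak topology, a compact Hausdorff space. The adjoint of an isometry $f:A\to B$ restricts to a continuous map $FB\to FA$, and this map determines $f$. We obtain a faithful functor $F:\Hilbr\to\khdual$.

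The adjoint of $i_n$ is truncation to the first $n$ coordinates. A sequence of scalars lies in $F\ell^2$ exactly when all its truncations have norm at most $1$. Hence the canonical map $F\ell^2\to\varprojlim F\C^n$ is a continuous bijection of compact Hausdorff spaces, and so a homeomorphism. Proposition~\ref{transfer} applies.
\end{proof}

\end{document}
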